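\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eq}{\mathrm{eq}}

\title{Definable subsets of externally definable sets\\ for NIP formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\phi$ be an NIP formula in an arbitrary theory. We show that every externally $\phi$-definable set of size $\kappa^{+n}$ has a definable subset of size at least $\kappa$, where $n$ depends only on the VC-dimension of $\phi$. For regular uncountable $\kappa$, the thresholds that occur are exactly $\kappa,\kappa^{+},\kappa^{++},\dots$ For $\kappa=\aleph_0$, the threshold can be $\aleph_2$, whereas it is $\aleph_0$ for every formula in the theory of atomless Boolean algebras. This answers three questions of Bays, Ben-Neria, Kaplan and Simon.
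\end{abstract}

Let $M$ be a model of a complete theory $T$ and let $\phi(x;y)$ be a formula. A set $X$ is externally $\phi$-definable if it has the form $\phi(M;c)$ for some tuple $c$ in an elementary extension of $M$. Such a set need not be definable in $M$, and this paper is about when it must at least contain a large definable set. Following \cite{BBKS}, for an infinite cardinal $\kappa$, let $\ext(T,\phi,\kappa)$ be the least $\lambda\geq\kappa$, if there is one, such that in every $M\models T$, every externally $\phi$-definable set of size at least $\lambda$ contains an $M$-definable set of size at least $\kappa$.

If $\phi$ is stable, $X$ is itself definable and the threshold is $\kappa$. This already fails for linear orders: the initial segment $\omega$ of $(\omega+\mathbb{Z},<)$ is externally definable and all its definable subsets are finite. When the whole theory $T$ is NIP, Chernikov and Simon \cite{CS} proved that $\ext(T,\phi,\aleph_0)\leq\beth_\omega$, and Bays, Ben-Neria, Kaplan and Simon \cite{BBKS} obtained the optimal bound $\ext(T,\phi,\kappa)\leq\kappa^+$. The latter authors then asked what remains when only the formula $\phi$ is NIP. Is $\ext(T,\phi,\aleph_0)$ still at most $\aleph_1$ (Question~5.3)? What is $\ext(T,\phi,\kappa)$ in general (Question~5.4)? They also asked whether every theory with the independence property has a model with an uncountable externally definable set that contains no infinite definable set (Question~5.6).

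In the first section, we prove that for every NIP formula $\phi$, in any theory, $\ext(T,\phi,\kappa)$ exists and is at most $\kappa^{+n}$, where $n<\omega$ depends only on the VC-dimension of $\phi$ (Theorem~\ref{thm:main}). As far as we know, no upper bound was known in this generality. We deduce a Helly-type statement on separating a large set from an arbitrary one by a definable set (Corollary~\ref{cor:sep}).

The arguments of \cite{CS} and \cite{BBKS} start from an honest definition $\psi(x;z)$ of $X$ and apply NIP to formulas built from $\psi$. This is not available here, since the known honest definitions for $\phi$ involve a quantifier and may have the independence property. We use instead the compressible types of Bays, Kaplan and Simon \cite{BKS}. They provide definable subsets of $X$ built from formulas $\forall y\,(\delta(y)\to\phi(x;y))$, where $\delta$ is a short conjunction of instances of $\phi$ and $\neg\phi$. The main new step is Proposition~\ref{prop:key}. If all these subsets are small, Kuratowski's free set theorem yields a large set of \emph{values of $y$} that is shattered by the formulas $\delta$. As these involve no new quantifier, this contradicts NIP for $\phi$.

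The second section is devoted to examples. For $\kappa$ regular and uncountable, we show that each $\kappa^{+d}$ is the exact threshold of a formula of VC-dimension at most $d$. Together with the first section, this determines the possible values in Question~5.4 for such $\kappa$. The same construction gives a negative answer to Question~5.3. It relies on families of small sets of finite VC-dimension, of the kind studied in \cite{BBKS} and \cite{BKP}. Finally, atomless Boolean algebras give a negative answer to Question~5.6.

\subsection*{Notation}

Definable means definable with parameters. We write $M^x$ for the set of tuples from $M$ of the same sorts as $x$. The VC-dimension of $\phi(x;y)$ is that of the family $\{\phi(M;b)\mid b\in M^y\}$ of subsets of $M^x$, and $\phi$ is NIP if it is finite. By compactness, $X\subseteq M^x$ is externally $\phi$-definable if and only if it agrees on each finite subset of $M^x$ with some $\phi(M;b)$, $b\in M^y$.

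The letter $\kappa$ always denotes an infinite cardinal, and $\kappa^{+n}$ is its $n$-th successor. The sets of subsets of $\Lambda$ of size $m$ and of size less than $\kappa$ are denoted by $[\Lambda]^m$ and $[\Lambda]^{<\kappa}$. The questions in \cite{BBKS} are numbered as in the arXiv version.

\section{Compressible sets}

Until the end of this section, $M$ is an arbitrary structure and $\phi(x;y)$ is a formula. A \emph{literal} is a formula $\phi(a;y)$ or $\neg\phi(a;y)$ with $a\in M^x$. Given $X\subseteq M^x$, the \emph{$X$-literals} are the formulas $\phi(a;y)$ for $a\in X$ and $\neg\phi(a;y)$ for $a\in M^x\setminus X$. The following definition is that of \cite{BKS}, phrased for sets rather than types.

\begin{definition}[$k$-compressible]
An externally $\phi$-definable set $X\subseteq M^x$ is $k$-compressible if every finite conjunction of $X$-literals is implied, in $M$, by a conjunction of at most $k$ $X$-literals.
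\end{definition}

\begin{definition}[Core]
The core of a conjunction of literals $\delta(y)$ is the definable set
\[C(\delta):=\{a\in M^x\mid M\models\forall y\,(\delta(y)\to\phi(a;y))\}.\]
\end{definition}

If $X=\phi(M;c)$ and $\delta$ is a conjunction of $X$-literals, then $c$ satisfies $\delta$, and therefore $C(\delta)\subseteq X$.

\begin{definition}[Free set]
Let $f$ be a function from $[\Lambda]^m$ to subsets of $\Lambda$. A set $A\in[\Lambda]^{m+1}$ is free for $f$ if $a\notin f(A\setminus\{a\})$ for all $a\in A$.
\end{definition}

The next lemma is due to Kuratowski \cite{Kur}. We recall its short proof.

\begin{lemma}\label{lem:free}
If $|\Lambda|\geq\kappa^{+m}$, every $f:[\Lambda]^m\to[\Lambda]^{<\kappa}$ has a free set.
\end{lemma}

\begin{proof}
If $m=0$, take any element outside $f(\emptyset)$. If $m>0$, choose $\Lambda'\subseteq\Lambda$ of size $\kappa^{+(m-1)}$. The union of $\Lambda'$ and of the sets $f(t)$, for $t\in[\Lambda']^m$, has size $\kappa^{+(m-1)}$, so some $b\in\Lambda$ lies outside it. By induction, the function $t\mapsto f(t\cup\{b\})\cap\Lambda'$ on $[\Lambda']^{m-1}$ has a free set $A'$. Then $A'\cup\{b\}$ is free for $f$.
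\end{proof}

\begin{lemma}\label{lem:vc}
For all $d$ and $k$, there is $r=r(d,k)\geq1$ such that, if $\phi$ has VC-dimension at most $d$, then no subset of $M^y$ of size $r+1$ is shattered by the conjunctions of at most $k$ literals.
\end{lemma}

\begin{proof}
The dual family $\{\phi(a;M)\mid a\in M^x\}$ has VC-dimension less than $d^*:=2^{d+1}$. By the Sauer--Shelah lemma, it has at most $(s+1)^{d^*}$ traces on a set of size $s$ (see \cite[Chapter~6]{Sim} for both facts). So the conjunctions of at most $k$ literals have at most $(2(s+1)^{d^*}+1)^k$ traces on that set. This is less than $2^s$ for $s$ large.
\end{proof}

\begin{proposition}\label{prop:key}
Suppose that $\phi$ has VC-dimension at most $d$, and let $r=r(d,k)$. Let $X_1,\dots,X_m$ be $k$-compressible externally $\phi$-definable sets and let $\Lambda\subseteq\bigcap_jX_j$ have size at least $\kappa^{+mr}$. Then there are $\delta_1,\dots,\delta_m$, where $\delta_j$ is a conjunction of at most $k$ $X_j$-literals, such that
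\[|\Lambda\cap C(\delta_1)\cap\dots\cap C(\delta_m)|\geq\kappa.\]
\end{proposition}

\begin{proof}
For each $j\leq m$ and each finite $t\subseteq\Lambda$, we choose a conjunction $\delta_{j,t}(y)$ of at most $k$ $X_j$-literals such that, in $M$:
\begin{enumerate}
\item[(a)] $\delta_{j,t}(y)$ implies $\phi(a;y)$ for all $a\in t$;
\item[(b)] $\delta_{j,t}(y)$ implies $\delta_{j,t'}(y)$ for all $t'\subseteq t$.
\end{enumerate}
This is done by induction on $|t|$. Indeed, since $t\subseteq X_j$, the formula
\[\bigwedge_{a\in t}\phi(a;y)\wedge\bigwedge_{t'\subsetneq t}\delta_{j,t'}(y)\]
is a finite conjunction of $X_j$-literals, and $X_j$ is $k$-compressible.

For $t\in[\Lambda]^{mr}$, let $f(t):=\Lambda\cap\bigcap_jC(\delta_{j,t})$. It suffices to show that some $f(t)$ has size at least $\kappa$. Suppose not. By Lemma~\ref{lem:free}, $f$ has a free set $A$, which has size $mr+1$. For each $a\in A$, we have $a\notin f(A\setminus\{a\})$, so there are $j(a)\leq m$ and $b_a\in M^y$ with
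\[M\models\delta_{j(a),A\setminus\{a\}}(b_a)\wedge\neg\phi(a;b_a).\]
Choose $A'\subseteq A$ of size $r+1$ on which $j(a)$ takes a constant value $j$.

\begin{claim}
For all $t\subseteq A'$ and $a\in A'$, we have $M\models\delta_{j,t}(b_a)$ if and only if $a\notin t$.
\end{claim}

\begin{proof}
If $a\notin t$, then $t\subseteq A\setminus\{a\}$. As $b_a$ satisfies $\delta_{j,A\setminus\{a\}}$, it satisfies $\delta_{j,t}$ by (b). If $a\in t$, then $\delta_{j,t}(y)$ implies $\phi(a;y)$ by (a), and $b_a$ does not satisfy $\phi(a;y)$.
\end{proof}

By the claim, the tuples $b_a$, for $a\in A'$, are distinct and form a set of size $r+1$ shattered by the formulas $\delta_{j,t}$. This contradicts Lemma~\ref{lem:vc}.
\end{proof}

To pass to arbitrary externally definable sets, we use the theorem that, for an NIP formula, every local type is a rounded average of compressible ones \cite[Theorem~5.17]{BKS}. It makes no assumption on the theory. Applied to the type of all $X$-literals, it reads as follows.

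\begin{fact}\label{fact:BKS}
For every $d$, there are integers $k$ and $m\geq1$ with the following property. If $\phi$ has VC-dimension at most $d$ and $X\subseteq M^x$ is externally $\phi$-definable, then there are $k$-compressible externally $\phi$-definable sets $X_1,\dots,X_{2m-1}\subseteq M^x$ such that
\[X=\{a\in M^x\mid a\in X_j\text{ for at least $m$ values of }j\}.\]
\end{fact}

\begin{theorem}\label{thm:main}
For every $d$, there is $n=n(d)<\omega$ with the following property. Let $\phi$ have VC-dimension at most $d$, let $X\subseteq M^x$ be externally $\phi$-definable and let $\Lambda\subseteq X$ have size at least $\kappa^{+n}$. Then there is a definable set $Z\subseteq X$ with $|Z\cap\Lambda|\geq\kappa$.

In particular, $\ext(T,\phi,\kappa)\leq\kappa^{+n}$ for every theory $T$ in which $\phi$ has VC-dimension at most $d$.
\end{theorem}

\begin{proof}
Let $k$, $m$ and $X_1,\dots,X_{2m-1}$ be given by Fact~\ref{fact:BKS}, and set $n:=m\cdot r(d,k)$. The set $X$ is the union of the finitely many sets $X_J:=\bigcap_{j\in J}X_j$, where $J\subseteq\{1,\dots,2m-1\}$ has size $m$. Hence $|\Lambda\cap X_J|\geq\kappa^{+n}$ for some $J$. Apply Proposition~\ref{prop:key} to $(X_j)_{j\in J}$ and $\Lambda\cap X_J$. We obtain conjunctions $\delta_j$ of $X_j$-literals such that the definable set $Z:=\bigcap_{j\in J}C(\delta_j)$ contains at least $\kappa$ elements of $\Lambda$. Since $C(\delta_j)\subseteq X_j$, we have $Z\subseteq X_J\subseteq X$.
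\end{proof}

The set $Z$ is defined by an instance of one of finitely many formulas, which depend on $\phi$ but not on $X$, $\Lambda$ or $\kappa$.

The hypothesis that $X$ is externally definable can be weakened to a condition on subsets of bounded size. This uses the following result of Rideau and Simon, obtained by two applications of the $(p,q)$-theorem; see the first proposition of \cite{RS} and its proof.

\begin{fact}\label{fact:RS}
For every $d$, there are integers $q$, $s_1$ and $s_2$ with the following property. Let $\phi$ have VC-dimension at most $d$ and let $U,V\subseteq M^x$. Assume that for all $U_0\subseteq U$ and $V_0\subseteq V$ of size at most $q$, some $\phi(M;b)$ with $b\in M^y$ contains $U_0$ and is disjoint from $V_0$. Then some externally $\psi$-definable set contains $U$ and is disjoint from $V$, where $\psi:=\bigwedge_{j\leq s_2}\bigvee_{i\leq s_1}\phi(x;y_{i,j})$.
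\end{fact}

\begin{corollary}\label{cor:sep}
For every $d$, there is $n'<\omega$ such that, if $\phi$, $U$ and $V$ satisfy the hypotheses of Fact~\ref{fact:RS} and $|U|\geq\kappa^{+n'}$, then some definable set is disjoint from $V$ and contains at least $\kappa$ elements of $U$.
\end{corollary}

\begin{proof}
By the Sauer--Shelah lemma, the VC-dimension of $\psi$ is bounded in terms of $d$. Apply Theorem~\ref{thm:main} to $\psi$, to the set given by Fact~\ref{fact:RS} and to $\Lambda=U$.
\end{proof}

\section{Incidence structures and Boolean algebras}

We first show that the exponent in Theorem~\ref{thm:main} has to grow with the VC-dimension. The examples are built from functions witnessing that Lemma~\ref{lem:free} is sharp.

\begin{definition}[$(\kappa,d)$-mapping]
Let $d\geq1$ and $g:[\Lambda]^d\to[\Lambda]^{<\kappa}$. A set $F\subseteq\Lambda$ is closed if $g(t)\subseteq F$ for all $t\in[F]^d$. We call $g$ a $(\kappa,d)$-mapping if $|\Lambda|=\kappa^{+(d-1)}$, $g$ has no free set, and every subset of $\Lambda$ of size less than $\kappa$ is contained in a closed set of size less than $\kappa$.
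\end{definition}

The next lemma is essentially known. Its first part comes from the converse to Kuratowski's theorem \cite{Kur}, and families of this kind are studied in \cite{BKP}. A cofinal family of finite subsets of $\omega_1$ of finite VC-dimension was constructed in \cite{BBKS}. We obtain the version that we need from Todorcevic's function $\rho$.

\begin{lemma}\label{lem:mapping}
There is a $(\kappa,d)$-mapping in each of the following cases:
\begin{enumerate}
\item[(i)] $\kappa$ is regular and uncountable, and $d\geq1$;
\item[(ii)] $\kappa=\aleph_0$ and $d\in\{1,2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let us show, by induction on $d$, that every set $\Lambda$ of size at most $\kappa^{+(d-1)}$ carries a function $g:[\Lambda]^d\to[\Lambda]^{<\kappa}$ without a free set. We may assume $\Lambda\subseteq\kappa^{+(d-1)}$. If $d=1$, let $g(\{\alpha\}):=\Lambda\cap\alpha$. If $d>1$, choose for each $\alpha\in\Lambda$ a function $g_\alpha$ on $[\Lambda\cap\alpha]^{d-1}$ without a free set. Let $g(t):=g_\alpha(t\setminus\{\alpha\})$, where $\alpha=\max t$. If $A$ were free for $g$ and $\alpha=\max A$, then $A\setminus\{\alpha\}$ would be free for $g_\alpha$.

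When $\kappa$ is regular and uncountable, closing a set of size less than $\kappa$ under $g$ in $\omega$ steps produces a set of size less than $\kappa$. This proves (i). When $\kappa=\aleph_0$ and $d=1$, the initial segments of $\omega$ are closed.

For $\kappa=\aleph_0$ and $d=2$, we use \cite[Chapter~3]{Tod}. There are integers $\rho(\alpha,\beta)\geq0$, for $\alpha\leq\beta<\omega_1$, with $\rho(\alpha,\alpha)=0$, such that the sets $F_m(\gamma):=\{\alpha\leq\gamma\mid\rho(\alpha,\gamma)\leq m\}$ are finite and, for $\alpha\leq\beta\leq\gamma$,
\[\rho(\alpha,\gamma)\leq\max\{\rho(\alpha,\beta),\rho(\beta,\gamma)\}\quad\text{and}\quad\rho(\alpha,\beta)\leq\max\{\rho(\alpha,\gamma),\rho(\beta,\gamma)\}.\]
These inequalities give $F_m(\beta)=F_m(\gamma)\cap(\beta+1)$ whenever $\beta\in F_m(\gamma)$. For $\beta<\gamma$, let $g(\{\beta,\gamma\}):=F_{\rho(\beta,\gamma)}(\gamma)$.

Any three distinct ordinals can be named so that $\alpha,\beta<\gamma$ and $\rho(\alpha,\gamma)\leq\rho(\beta,\gamma)$. Then $\alpha\in g(\{\beta,\gamma\})$, so $g$ has no free set. If $\alpha<\beta$ both lie in $F_m(\gamma)$, then $\alpha\in F_m(\beta)$, and hence $g(\{\alpha,\beta\})\subseteq F_m(\beta)\subseteq F_m(\gamma)$. So $F_m(\gamma)$ is closed. Finally, a non-empty finite set with maximum $\gamma$ is contained in $F_m(\gamma)$ for $m$ large.
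\end{proof}

To turn $\Lambda$ into a set without large definable subsets, we glue copies of it along its small closed subsets.

\begin{proposition}\label{prop:example}
If there is a $(\kappa,d)$-mapping, then there is a complete theory $T$, in a language with one binary relation $I$, such that $I(x;y)$ has VC-dimension at most $d$ and
\[\ext(T,I,\kappa)=\kappa^{+d}.\]
\end{proposition}

\begin{proof}
Let $g$ be a $(\kappa,d)$-mapping on $\Lambda$ and let $\cF$ be the family of closed sets of size less than $\kappa$. Let $V$ be the $\mathbb{F}_2$-vector space with basis $(e_F)_{F\in\cF}$. For $v\in V$, let $\supp(v)$ be the finite set of those $F$ for which $e_F$ occurs in $v$. For $a\in\Lambda$ and $F\in\cF$, define the subspaces
\[V_a:=\langle e_H\mid a\in H\rangle\quad\text{and}\quad V_F:=\langle e_H\mid F\subseteq H\rangle.\]
Note that $V_F\subseteq V_a$ when $a\in F$.

The structure $M$ has two sorts. Its \emph{points} are the pairs $(a,v+V_a)$ and its \emph{blocks} are the pairs $(F,w+V_F)$, where $a\in\Lambda$, $F\in\cF$ and $v,w\in V$. The relation $I$ says that a point lies on a block, and is defined by
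\[I\big((a,v+V_a);(F,w+V_F)\big)\iff a\in F\text{ and }w+V_F\subseteq v+V_a.\]
Translation of the cosets by any element of $V$ is an automorphism of $M$. Let $T$ be the theory of $M$, and let $X:=\{(a,V_a)\mid a\in\Lambda\}$, which we identify with $\Lambda$. The points on the block $(F,V_F)$ are exactly the elements of $F\subseteq X$. The trace on $X$ of an arbitrary block $(F,w+V_F)$ is
\[\{a\in F\mid w\in V_a\}=F\cap\bigcap_{H\in\supp(w)}H,\]
which is a closed set.

\begin{claim}
Among any $d+1$ distinct points on a common block, there is one which lies on every block through the other $d$.
\end{claim}

\begin{proof}
After a translation, the common block has the form $(F,V_F)$, so the points form a subset $A$ of $X$. As $A$ is not free, there is $a\in A$ with $a\in g(A\setminus\{a\})$. Every closed set containing $A\setminus\{a\}$ contains $a$, and the trace of every block on $X$ is closed.
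\end{proof}

The claim is a first order statement, so it holds in every model of $T$. Since a shattered set lies on a block, it implies that $I$ has VC-dimension at most $d$.

Let us prove the upper bound. Let $Y$ be an externally $I$-definable set of size at least $\kappa^{+d}$ in some $N\models T$. For $t\in[Y]^d$, let $f(t)$ be the set of points of $N$ that lie on every block through $t$. It is the core of $\bigwedge_{a\in t}I(a;y)$, hence a definable subset of $Y$. Every finite subset of $Y$ lies on a block of $N$, so by the claim $f$ has no free set. By Lemma~\ref{lem:free}, some $f(t)$ has size at least $\kappa$. Thus $\ext(T,I,\kappa)\leq\kappa^{+d}$.

For the lower bound, we consider $X$, which has size $\kappa^{+(d-1)}$. Every finite subset of $X$ lies on a block $(F,V_F)$, and all the points of this block are in $X$. So $X$ is externally $I$-definable. Let $Z\subseteq X$ be definable over finitely many points $(a_i,v_i+V_{a_i})$ and blocks $(F_j,w_j+V_{F_j})$. Choose $F\in\cF$ containing all the $a_i$ and all the $F_j$. Then $e_F$ belongs to every $V_{a_i}$ and every $V_{F_j}$. So translation by $e_F$ fixes the parameters and preserves $Z$. If $a\in\Lambda\setminus F$, this translation sends $(a,V_a)$ to $(a,e_F+V_a)$, which is not in $X$. Hence $Z\subseteq F$ and $|Z|<\kappa$. Thus $\ext(T,I,\kappa)>\kappa^{+(d-1)}$.
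\end{proof}

We can now answer Questions~5.4 and~5.3 of \cite{BBKS}.

\begin{corollary}\label{cor:values}
Let $\kappa$ be regular and uncountable. As $T$ ranges over all complete theories and $\phi$ over their NIP formulas, the values of $\ext(T,\phi,\kappa)$ are exactly the cardinals $\kappa^{+n}$, for $n<\omega$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, no other value occurs. Stable formulas give $\kappa$. Lemma~\ref{lem:mapping}(i) and Proposition~\ref{prop:example} give $\kappa^{+d}$ for every $d\geq1$.
\end{proof}

\begin{corollary}\label{cor:aleph2}
There are a theory $T$ and a formula $\phi$ of VC-dimension at most $2$ with $\ext(T,\phi,\aleph_0)=\aleph_2$. In particular, an uncountable set that is externally defined by an NIP formula need not contain an infinite definable set.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:mapping}(ii) and Proposition~\ref{prop:example} with $d=2$.
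\end{proof}

For $d\geq2$, the theories of Proposition~\ref{prop:example} have the independence property, by the main theorem of \cite{BBKS}. The independence property alone does not produce such behaviour, even if imaginary sorts are allowed. Recall that the theory of atomless Boolean algebras is $\aleph_0$-categorical and eliminates quantifiers. It has the independence property, since $x\leq y$ shatters every finite set of pairwise disjoint non-zero elements. It also weakly eliminates imaginaries \cite{Wen}: for every imaginary $s$, there is a real tuple $w$ with $s\in\operatorname{dcl}^{\eq}(w)$ and $w\in\operatorname{acl}^{\eq}(s)$. The following therefore gives a negative answer to Question~5.6.

\begin{proposition}\label{prop:boolean}
Let $B$ be an atomless Boolean algebra. Every infinite externally definable set in $B^{\eq}$ contains an infinite definable set.
\end{proposition}

\begin{proof}
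Let us first consider an infinite set $X=\chi(B;c)\subseteq B^m$. Let $c_1,\dots,c_r$ be the atoms of the finite algebra generated by $c$. A tuple $a\in B^m$ is determined by the partition $(a_\epsilon)_{\epsilon\in2^m}$ of $1$, where $a_\epsilon$ is the meet of the $a_i$ with $\epsilon(i)=1$ and of the complements of the others. Every partition of $1$ indexed by $2^m$, with zero parts allowed, arises in this way. By quantifier elimination, whether $a\in X$ depends only on the finite set
\[\pi(a):=\{(\epsilon,j)\mid a_\epsilon\wedge c_j\neq0\}.\]
As $X$ is infinite, it contains tuples $a\neq a'$ with $\pi(a)=\pi(a')$. There are $\epsilon\neq\epsilon'$ such that $e:=a_\epsilon\wedge a'_{\epsilon'}$ is non-zero. Partition $e$ into $r+1$ non-zero elements of $B$. For each $j$ with $e\wedge c_j\neq0$, mark one of the parts that meets $c_j$. Let $e_0$ be an unmarked part.

For $u\leq e_0$ in $B$, let $a^u$ be the tuple whose partition is obtained from that of $a$ by moving $u$ from $a_\epsilon$ to $a_{\epsilon'}$. We check that $\pi(a^u)=\pi(a)$. If $u$ meets $c_j$, then so does a marked part, and this part remains below $a_\epsilon\setminus u$. So $a_\epsilon\setminus u$ meets the same $c_j$ as $a_\epsilon$. If $u$ meets $c_j$, then so does $a'_{\epsilon'}$, and hence so does $a_{\epsilon'}$, since $\pi(a)=\pi(a')$. So $a_{\epsilon'}\vee u$ meets the same $c_j$ as $a_{\epsilon'}$. Thus $\{a^u\mid u\leq e_0\}$ is an infinite definable subset of $X$.

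Now let $X$ be an infinite externally definable subset of an imaginary sort. By $\aleph_0$-categoricity and weak elimination of imaginaries, this sort is covered by the images of finitely many $\emptyset$-definable finite-to-one functions whose domains are sets of real tuples. For one of these functions $h$, the externally definable set $h^{-1}(X)$ is infinite. By the first case, it contains an infinite definable set $Z$. Then $h(Z)$ is an infinite definable subset of $X$.
\end{proof}

\begin{remark}
The upper bound in Theorem~\ref{thm:main} holds for every infinite $\kappa$, but Corollary~\ref{cor:values} does not cover singular cardinals or $\aleph_0$. For $\aleph_0$, we only reach $\aleph_2$ in ZFC. However, by \cite{BKP}, for each $n$ it is consistent that $\aleph_n$ carries a family $\cF$ of finite sets, of finite VC-dimension, such that every finite subset of $\aleph_n$ is contained in a member of $\cF$. Let $M$ be an $\aleph_{n+1}$-saturated elementary extension of $(\aleph_n,\cF,\in)$. The members of $\cF$ acquire no new elements in $M$, so the original set $\aleph_n$ is externally $\in$-definable. By saturation, it has no infinite definable subset. Hence no single $\aleph_n$ can be proved in ZFC to bound $\ext(T,\phi,\aleph_0)$ for all NIP formulas.

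We have also not determined the best exponent for a given VC-dimension. By Proposition~\ref{prop:example}, any $n(d)$ as in Theorem~\ref{thm:main} is at least $d$, while the value that we obtain from Fact~\ref{fact:BKS} is much larger. We do not know whether $n(d)=d$ suffices.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBKS} M.~Bays, O.~Ben-Neria, I.~Kaplan and P.~Simon, \emph{On large externally definable sets in NIP}, J. Inst. Math. Jussieu \textbf{23} (2024). arXiv:2205.11792.

\bibitem{BKS} M.~Bays, I.~Kaplan and P.~Simon, \emph{Density of compressible types and some consequences}, J. Eur. Math. Soc. \textbf{27} (2025). arXiv:2107.05197.

\bibitem{BKP} O.~Ben-Neria, I.~Kaplan and G.~Peterzil, \emph{Cofinal families of finite VC-dimension}, preprint, 2025.

\bibitem{CS} A.~Chernikov and P.~Simon, \emph{Externally definable sets and dependent pairs}, Israel J. Math. \textbf{194} (2013), 409--425.

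\bibitem{Kur} C.~Kuratowski, \emph{Sur une caract\'erisation des alephs}, Fund. Math. \textbf{38} (1951), 14--17.

\bibitem{RS} S.~Rideau and P.~Simon, \emph{Definable and invariant types in enrichments of NIP theories}, J. Symb. Log. \textbf{82} (2017), 317--324.

\bibitem{Sim} P.~Simon, \emph{A Guide to NIP Theories}, Lecture Notes in Logic 44, Cambridge University Press, 2015.

\bibitem{Tod} S.~Todorcevic, \emph{Walks on Ordinals and Their Characteristics}, Progress in Mathematics 263, Birkh\"auser, 2007.

\bibitem{Wen} R.~Wencel, \emph{Weak elimination of imaginaries for Boolean algebras}, Ann. Pure Appl. Logic \textbf{132} (2005), 247--270.

\end{thebibliography}

\end{document}
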